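\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}
\setlist[enumerate,1]{label=\textnormal{(\roman*)}}
\def\E{\mathbb{E}}
\def\P{\mathbb{P}}
\def\T{\mathbb{T}}
\def\Fbar{\overline F}
\def\Pibar{\overline\Pi}
\def\eps{\varepsilon}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{The Critical Barrier and the Extinction Time of Killed Branching Random Walks with Heavy-Tailed Displacements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We kill a heavy-tailed branching random walk below the barrier $a(n/m)$, where $a(n)$ is the scale of its maximum. For every displacement law whose logarithmic tail is regularly varying with index in $[0,1)$, we find the critical value $m_c$ explicitly. It interpolates between the light-tailed value $1$ and the value $4$ found by Samanta. It follows that, for stretched exponential tails, the sustainable speed is an explicit fraction of the cloud speed, although the two are stated in the literature to be equal. For all $m<m_c$ we determine the decay rate of the survival probability, which has an essential singularity at $m_c$, and for $1\le m<m_c$ the tail exponent of the total progeny. The threshold and the decay rate extend to branching L\'evy processes. For these, with regularly varying jumps, we obtain exact asymptotics with explicit constants: the probability of survival up to time $t$ is equivalent to $Ce^{-t/V}$, except at the points $m=4\cos^2(\pi/k)$, where it is equivalent to $Cte^{-t/V}$. The proofs rest on a convex optimization problem for the successive large jumps.
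\end{abstract}

\section{Introduction}

Consider a Galton--Watson tree $\T$ whose offspring variable $\xi$ has mean
\begin{equation}\label{GW1}
\mu=\E[\xi]\in(1,\infty).\tag{GW1}
\end{equation}
Each vertex $v$ other than the root carries a displacement $X_v$. The displacements are independent copies of a variable $X$, and are independent of $\T$. We write $|v|$ for the generation of $v$, $X_l(v)$ for the displacement of its ancestor in generation $l\le|v|$, and
$$S_l(v):=X_1(v)+\dots+X_l(v).$$
Given a barrier $(b_n)$, the vertex $v$ is \emph{alive} if $S_l(v)\ge b_l$ for $1\le l\le |v|$. The \emph{extinction time} $\zeta$ is the first generation without alive vertices, and the \emph{total progeny} $\mathcal N$ is the number of alive vertices.

For light tails this model is well understood. The threshold for survival goes back to Kesten \cite{Kesten} and to Biggins, Lubachevsky, Shwartz and Weiss \cite{BLSW}, and was refined by Jaffuel \cite{Jaffuel}. Gantert, Hu and Shi \cite{GHS} found an essential singularity at the threshold. In the extinction regime, the tail of $\zeta$ was obtained by Harris and Harris \cite{HH} and by A\"id\'ekon and Jaffuel \cite{AJ}, and that of $\mathcal N$ by A\"id\'ekon, Hu and Zindy \cite{AHZ}. Underlying this theory is the fact that the critical barrier moves at the speed of the rightmost particle. In the language of tree-indexed walks \cite{BP,LPem,LP}, the sustainable speed equals the cloud speed.

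For heavy tails, the rightmost particle was studied in \cite{Durrett,BHR} in the regularly varying case and in \cite{Gantert,DGH} in the stretched exponential case. Killing was introduced by Samanta \cite{Sam}. With $a(n)$ the scale of the maximum, he took
$$b_n:=a(n/m),\qquad m>0,$$
and proved that the threshold is $m=4$ for a class that includes regularly varying and lognormal tails. Samanta and Roy \cite{SR} then described the extremes and the growth of the population for $m>4$. Both papers replace the position of a particle by its largest step. This is not possible for stretched exponential tails, which their assumptions exclude. Here we find the threshold for this remaining class as well, and we describe the extinction regime. We also answer the question, raised in \cite{Sam}, whether the transition persists in continuous time.

Put $\Fbar(x):=\P(X\ge x)$. Our standing assumptions are the following.
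\begin{description}
\item[\normalfont(A1)] The function $a:(0,\infty)\to(0,\infty)$ is strictly increasing, and for some $p\in(1,\infty]$ we have $a(\lambda t)/a(t)\to\lambda^p$ as $t\to\infty$, for every $\lambda>1$. Here $\lambda^\infty=\infty$.
\item[\normalfont(A2)] $\log_\mu\Fbar(a(t))=-t+o(t)$ as $t\to\infty$.
\end{description}
Nothing is assumed about the left tail.

\begin{remark}
Such a function $a$ exists whenever $-\log\Fbar$ is regularly varying with index $1/p\in[0,1)$. For example, if $-\log\Fbar(x)\sim x^{1/p}$, take $a(t)=(t\log\mu)^p$. The assumptions of \cite{Sam} give $\Fbar(a(\lambda t)/t)<\Fbar(a(t))$ for $\lambda>1$ and large $t$. Hence $a(\lambda t)>ta(t)$, and they are a special case of ours with $p=\infty$.
\end{remark}

For $p<\infty$, let $q_*$ be the unique root in $(1,2)$ of $q^p(2-q)=1$, and set
\begin{equation}\label{mc}
m_c:=q_*^2\,(q_*-1)^{1/p-1},\qquad \omega:=q_*-p(2-q_*).
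\end{equation}
For $p=\infty$, set $q_*=2$, $m_c=4$ and $\omega=2$. Our first result locates the phase transition.

\begin{theorem}\label{thm:threshold}
Assume \eqref{GW1}, \textnormal{(A1)} and \textnormal{(A2)}.
\begin{enumerate}
\item If $m<m_c$, then $\zeta<\infty$ almost surely.
\item If $m>m_c$, then $\P(\zeta=\infty)>0$.
\end{enumerate}
\end{theorem}

The value $m_c$ increases from $1$ to $4$ as $p$ goes from $1$ to $\infty$. For $p<\infty$ the theorem has a consequence for the walk without killing. With suprema taken over the infinite rays $x$ of $\T$, define
$$
s_{\rm cloud}:=\limsup_n\max_{|v|=n}\frac{S_n(v)}{a(n)},\quad
s_{\rm burst}:=\sup_x\limsup_n\frac{S_n(x)}{a(n)},\quad
s_{\rm sust}:=\sup_x\liminf_n\frac{S_n(x)}{a(n)}.
$$

\begin{corollary}\label{cor:speeds}
Under the same assumptions with $p<\infty$, almost surely on the event that $\T$ is infinite,
$$s_{\rm cloud}=s_{\rm burst}=1,\qquad s_{\rm sust}=m_c^{-p}<1.$$
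\end{corollary}

For $\Fbar(x)=e^{-\sqrt x}$, the root $q_*$ is the golden ratio and $s_{\rm sust}=q_*^{-5}\approx0.09$.

The speed of the maximum is due to Gantert \cite{Gantert}. Her paper is quoted in \cite{RHRS,SR} as showing that all three speeds coincide. Corollary \ref{cor:speeds} shows that this statement fails for the sustainable speed; the limit theorem for the maximum is not affected. The strict inequality can be checked quickly. A ray with $S_n\sim a(n)$ would satisfy $S_{2n}-S_n\sim a((2^p-1)^{1/p}n)$. By Lemma \ref{lem:tail} below, the expected number of vertices in generation $2n$ with both properties is at most $\mu^{(1-(2^p-1)^{1/p})n+o(n)}$, which is summable.

To describe the extinction regime, write $\|\cdot\|_p$ for the $\ell^p$ norm and define
\begin{equation}\label{greedy}
g_0:=1,\quad T_0:=0,\qquad T_{k+1}:=m\,\|(g_0,\dots,g_k)\|_p,\quad g_{k+1}:=T_{k+1}-T_k .
\end{equation}
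Let $V=V(m):=\sup_kT_k$ and $G=G(m):=\sup_kg_k$.

\begin{theorem}\label{thm:rates}
Assume \eqref{GW1}, \textnormal{(A1)} and \textnormal{(A2)}, and let $m<m_c$. Then $V$ and $G$ are finite, and the following hold.
\begin{enumerate}
\item $\P(\zeta\ge n)=\mu^{-n/V+o(n)}$ as $n\to\infty$.
\item If $m\ge1$, then $\P(\mathcal N>x)=x^{-1/G+o(1)}$ as $x\to\infty$.
\item As $m\uparrow m_c$,
$$\log V(m)\sim\log G(m)\sim\pi\log q_*\,\sqrt{\frac{2m_c}{\omega\,(m_c-m)}}\,.$$
\end{enumerate}
\end{theorem}

In a \emph{branching L\'evy process}, particles move as independent copies of a L\'evy process $(S_t)$, and each is replaced at a constant rate by $\xi$ children at its position, where $1<\E[\xi]<\infty$. We scale time so that the mean population at time $t$ is $e^t$, and we put $\mu:=e$ and $X:=S_1-S_0$. The process starts from one particle at $S_0>a(0+)$, and particles are killed on going below $b_t=a(t/m)$. Again $\zeta$ denotes the extinction time.

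\begin{theorem}\label{thm:levy}
Under \textnormal{(A1)} and \textnormal{(A2)}, Theorems \ref{thm:threshold} and \ref{thm:rates}\textnormal{(i)} hold for the branching L\'evy process.
\end{theorem}

For regularly varying tails we can remove the error term in the exponent. Let $\Pi$ be the law of $X$ in discrete time and the L\'evy measure in continuous time, and put $\Pibar(x):=\Pi([x,\infty))$. We assume:
\begin{description}
\item[\normalfont(R)] $\Pibar$ is regularly varying with index $-\alpha<0$; the function $a>0$ is continuous and strictly increasing, with $\Pibar(a(t))\sim c\mu^{-t}$ for some $c>0$; $\Pi((-\infty,-x])=o(1/\log x)$; and $\E[\xi\log^+\xi]<\infty$.
\end{description}
This is a case with $p=\infty$. For $m<4$, write $m=4\cos^2\theta$ with $0<\theta<\pi/2$, and put
$$U_l:=m^{(l-1)/2}\,\frac{\sin l\theta}{\sin\theta},\qquad B_k:=4\cos^2\frac\pi k .$$
The $B_k$ are the Beraha numbers: $B_2=0$, $B_3=1$, $B_4=2$, $B_5=2.618\ldots$, $B_6=3$, and $B_k\uparrow4$. Let $j\ge1$ be the integer with $B_{j+1}<m\le B_{j+2}$. We shall see that
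$$V=mU_j .$$
Call $m$ \emph{resonant} if $m=B_{j+2}$, and set
$$\chi(t):=\begin{cases}\mu^{-t/V},& m\text{ not resonant},\\ t\,\mu^{-t/V},& m\text{ resonant}.\end{cases}$$
Let $Z_t$ be the population size without killing, $W:=\lim\mu^{-t}Z_t$, and $\tau$ the first time at which a single path $S$ is below the barrier. Finally, put $r_l:=U_{l-1}/U_l\in[0,1)$ for $1\le l\le j$, and
\begin{equation}\label{gamma}
\gamma_1:=\P(W>0),\qquad \gamma_l:=\Gamma(1-r_l)\,\E\big[(c\,m\,r_l\,\gamma_{l-1}W)^{r_l}\big],\quad 2\le l\le j.
\end{equation}

\begin{theorem}\label{thm:exact}
Assume $1<\E[\xi]<\infty$ and \textnormal{(R)}, and let $m<4$.
\begin{enumerate}
\item For the branching random walk, $\P(\zeta\ge n)/\chi(n)$ is bounded away from $0$ and $\infty$.
\item For the branching L\'evy process, $\P(\zeta\ge t)\sim C_*\chi(t)$, where
$$C_*=\begin{cases}\displaystyle c\,\gamma_j\int_0^\infty e^{(1-r_j)s}\,\P(\tau\ge s)\,ds,& m\text{ not resonant},\\[2mm] c^2\,\gamma_j\,\E[\tau]\,m/V,& m\text{ resonant}.\end{cases}$$
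\item On a line of descent of the branching L\'evy process that is alive before time $t$, put $t_0=t$ and let $t_l$ be the time of the largest jump before $t_{l-1}$. Given $\zeta\ge t$, with probability tending to one, $t_j$ has the same value $\sigma$ on all such lines. If $m$ is not resonant, $\sigma$ converges in law to the distribution with density proportional to $e^{(1-r_j)s}\P(\tau\ge s)$. If $m$ is resonant, $\sigma/t$ converges in law to the uniform distribution on $[0,m/V]$.
\end{enumerate}
\end{theorem}

The mechanism is as follows. Say that a jump of size $a(y)$ has \emph{cost} $y$. By (A2), the tree can pay a total cost of about $n$ along one line by generation $n$, and an excess $\kappa n$ has probability about $\mu^{-\kappa n}$. By (A1), jumps of costs $y_1,\dots,y_k$ add up to about $a(\|y\|_p)$, and so protect the line until time $m\|y\|_p$. The next jump must be paid for by then. Thus costs add in $\ell^1$, while protection adds in $\ell^p$. The recursion \eqref{greedy} is the strategy that always waits until the last moment and then buys the largest affordable jump. A convexity argument shows that it is optimal, and for $m<m_c$ it stalls at a finite time. For $p=\infty$ it stalls after $j$ jumps. At a resonant $m$ there is a whole segment of optimal strategies, and this produces the factor $t$.

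For $p=\infty$ the deterministic problem is known in computer science as online bidding, where the constant $4$ is classical \cite{CKNY}; greedy recursions of the same kind occur in searching a bounded line \cite{HIKL,BDD}. We take the use of record jumps from \cite{Sam}, the embedded trees from \cite{Gantert,Sam}, and the uniform comparison of a sum with its largest term from \cite{SR}. The truncated exponential moment bounds follow a standard method \cite{Nagaev}.

Section 2 proves the threshold and the exponents, first in discrete and then in continuous time. Section 3 proves Theorem \ref{thm:exact}. The deterministic lemmas and the estimates for a single path are proved in Section 4.

\section{Proof of Theorems \ref{thm:threshold}, \ref{thm:rates} and \ref{thm:levy}}

We use two consequences of (A1). Given $\eps>0$, there is $\eta>0$ such that, for large $s$, the ratio $a(s)/s$ grows by a factor at least $1+\eta$ when $s$ is multiplied by $1+\eps$. Iterating and using monotonicity, we get $a(t)/t\to\infty$ and
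\begin{equation}\label{potter}
a(s)/s\le(1+\eps)\,a(t)/t,\qquad t\ge s\ge s_0(\eps).
\end{equation}
Next, fix $K\ge0$, $y_1,\dots,y_k>0$ and $0<z<\|(y_1,\dots,y_k)\|_p<z'$. Then, for large $t$,
\begin{equation}\label{add}
a(zt)+Kt<\sum_{i=1}^ka(y_it)<a(z't)-Kt .
\end{equation}
This follows on dividing by $a(t\max_i y_i)$.

\subsection{Proof of extinction when $m<m_c$}\label{sec:upper}

We need three lemmas, which are proved in Section 4.

\begin{lemma}\label{lem:tail}
For independent copies $X_l$ of $X$ and fixed $y>0$,
$$\P\big(X_1^++\dots+X_n^+\ge a(yn)\big)\le\mu^{-yn+o(n)}.$$
\end{lemma}

For $y_1,y_2,\ldots\ge0$ write $\Sigma_i:=y_1+\dots+y_i$ and $N_i:=\|(y_1,\dots,y_i)\|_p$, with $\Sigma_0=N_0=0$.

\begin{lemma}\label{lem:greedy}
Let $\kappa>0$ and $k\ge0$. If $\Sigma_i\le\kappa+mN_{i-1}$ for $1\le i\le k$, then
$$mN_k\le\kappa V\qquad\text{and}\qquad \kappa+mN_k-\Sigma_k\le\kappa G .$$
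\end{lemma}

\begin{lemma}\label{lem:V}
For $q>1$ put $f(q):=q(q^p-1)^{1/p}/(q-1)$, read as $q^2/(q-1)$ if $p=\infty$. Then $q_*$ is the unique minimizer of $f$, and $f(q_*)=m_c>1$. For $m<m_c$, both $V$ and $G$ are finite, and Theorem \ref{thm:rates}\textnormal{(iii)} holds. If $p=\infty$ and $m<4$, then $V=mU_j$.
\end{lemma}

Fix $m<m_c$ and $0<\kappa<1/V$. Take an integer $L\ge2m$ so large that $\kappa':=\kappa+2/L$ satisfies
\begin{equation}\label{Llarge}
\kappa'V+1/L<1 .
\end{equation}
Put $\delta:=L^{-2}$ and $n_i:=\lfloor in/L\rfloor$ for $0\le i\le L$. For $|v|\ge n_i$, let $y_i(v)$ be the least positive multiple of $\delta$ such that
$$\sum_{n_{i-1}<l\le n_i}X_l(v)^+<a(ny_i(v)),$$
and define $\Sigma_i(v)$ and $N_i(v)$ from these numbers. Along a given line the $y_i$ are independent. By Lemma \ref{lem:tail}, $\P(y_i\ge y)\le\mu^{-n(y-\delta)+o(n)}$ for each fixed multiple $y$ of $\delta$. For fixed $z$, the event $\{\Sigma_i\ge z\}$ is a finite union of events $\{y_1\ge z_1,\dots,y_i\ge z_i\}$ with $z_1+\dots+z_i\ge z$. Therefore
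\begin{equation}\label{costtail}
\P(\Sigma_i\ge z)\le\mu^{-n(z-1/L)+o(n)} .
\end{equation}
Let $E_n$ be the event that $\Sigma_i(v)>\kappa+i/L$ for some $i\le L$ and some $v$ with $|v|=n_i$. Taking first moments,
\begin{equation}\label{En}
\P(E_n)\le\mu^{-n(\kappa-1/L)+o(n)} .
\end{equation}

Suppose that $E_n$ fails, and that the line of $v$ is at or above the barrier in generations $n_1,\dots,n_k$. The vector $(y_i(v))_{i\le k}$ lies in a finite set that does not depend on $n$. So for large $n$, \eqref{add} gives $n_i/m<n(N_i+\delta)$, and hence
\begin{equation}\label{aliveblocks}
i/L\le mN_i+1/L,\qquad 0\le i\le k .
\end{equation}
It follows that $\Sigma_i\le\kappa+i/L\le\kappa'+mN_{i-1}$ for $1\le i\le k$, and Lemma \ref{lem:greedy} applies with $\kappa'$. For $k=L$ it gives $1\le\kappa'V+1/L$, contrary to \eqref{Llarge}. We have shown that, for large $n$,
\begin{equation}\label{checkpoints}
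\{\exists\,v:\ |v|=n,\ S_{n_i}(v)\ge b_{n_i}\text{ for }1\le i\le L\}\subset E_n .
\end{equation}
In particular $\P(\zeta>n)\le\P(E_n)$. Letting $L\to\infty$ and then $\kappa\uparrow1/V$ proves the upper bound in Theorem \ref{thm:rates}(i), and with it Theorem \ref{thm:threshold}(i).

We turn to the total progeny. Outside $E_n$, every alive vertex $v$ has $n_k\le|v|<n_{k+1}$ for some $k<L$. By \eqref{aliveblocks} and the second bound of Lemma \ref{lem:greedy},
$$\Sigma_k(v)\ge (k-1)/L-\kappa'(G-1).$$
By \eqref{costtail}, $\E[\mathcal N;E_n^c]\le\mu^{n(\kappa'(G-1)+3/L)+o(n)}$. Markov's inequality and \eqref{En} now give
$$\P\big(\mathcal N>\mu^{\kappa'Gn}\big)\le\mu^{-n(\kappa-1/L)+o(n)}.$$
Letting $L\to\infty$ proves the upper bound in Theorem \ref{thm:rates}(ii).

\subsection{Proof of survival when $m>m_c$}\label{sec:survival}

Given $K>0$, call a vertex \emph{safe} if all displacements on its line are at least $-K$.

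\begin{lemma}\label{lem:step}
For $\eps\in(0,1)$ there are $K,c_0>0$ such that, for every $R$ and all large $t$, the following holds with probability at least $c_0$. Generation $t$ contains at least $\mu^{(1-\eps)t}$ safe vertices, and at least $R$ of them have last displacement at least $a((1-\eps)t)$.
\end{lemma}

\begin{proof}
Choose $K$ with $\mu_K:=\mu\P(X\ge-K)>\mu^{1-\eps/2}$. The safe vertices form a Galton--Watson process with mean $\mu_K$. On its survival, generation $t$ has size $\mu_K^{t+o(t)}$ almost surely, by the Seneta--Heyde theorem \cite{AN}. Each safe vertex of generation $t-1$ independently has a child with displacement at least $a((1-\eps)t)$, with probability at least $\mu^{-(1-\eps)t+o(t)}$. The number that do so is conditionally binomial, with a mean that tends to infinity on survival. Take $c_0$ to be half the survival probability.
\end{proof}

Let $m>m_c$, write $q=q_*$, and choose $\eps$ with $(1-2\eps)m>m_c$. Take $R>1/c_0$ and $t_k:=\lfloor q^k\rfloor$. The numbers $y_i:=(1-2\eps)(q-1)q^{-2-i}$, $i\ge0$, have $\ell^p$ norm $(1-2\eps)/f(q)>1/m$. By \eqref{add}, there are $d$ and $k_0$ such that
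\begin{equation}\label{buffer}
\sum_{i=0}^da(y_iq^{k+1})>a(q^{k+1}/m)+Kq^{k+1},\qquad k\ge k_0 .
\end{equation}

We embed a tree in $\T$. The children of a safe vertex in generation $t_{k-1}$ are its safe descendants in generation $t_k$ whose last displacement is at least $a((1-2\eps)(q-1)q^{k-1})$. Increase $k_0$ so that, by Lemma \ref{lem:step}, for $k>k_0$ there are at least $R$ children with probability at least $c_0$. Started from a safe vertex in generation $t_{k_0}$, the embedded tree dominates a supercritical Galton--Watson tree, so it has an infinite ray with positive probability.

For $k>k_0+d$, the displacement of this ray in generation $t_{k-i}$ is at least $a(y_iq^{k+1})$, for $0\le i\le d$. By \eqref{buffer}, the ray is above the barrier in generations $t_k,\dots,t_{k+1}$. It is also above the barrier up to generation $t_{k_0+d+1}$ if its first displacement exceeds a suitable constant. A safe starting vertex with such a first displacement exists with positive probability. This proves Theorem \ref{thm:threshold}(ii).

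\subsection{Lower bounds when $m<m_c$}

Fix $m'<m$, and let $T_i,g_i$ be given by \eqref{greedy} with $m'$ in place of $m$. Fix $k\ge1$ with $g_1,\dots,g_k>0$, and $\eps$ with $(1-2\eps)m>m'$. For large real $t$, put $s_0:=1$ and $s_i:=\lfloor tT_i\rfloor$ for $i\ge1$.

With probability $\mu^{-t+o(t)}$ the root has a child with displacement at least $a(t)$. Apply Lemma \ref{lem:step} successively on the intervals $(s_{i-1},s_i]$, $1\le i\le k$. With conditional probability at least $c_0^k$, this child has a safe descendant in generation $s_{k-1}$ (itself, if $k=1$) with two properties. Its line has a displacement at least $a((1-2\eps)g_it)$ in generation $s_i$ for each $0\le i<k$, and it has more than $\mu^{(1-2\eps)g_kt}$ safe descendants in generation $s_k$. Since
$$(1-2\eps)\|(g_0,\dots,g_i)\|_p=(1-2\eps)T_{i+1}/m'>T_{i+1}/m,$$
the bound \eqref{add} shows that their lines are above the barrier in generations $s_i,\dots,s_{i+1}$, for each $i<k$. Hence
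$$\P\big(\zeta>tT_k,\ \mathcal N>\mu^{(1-2\eps)g_kt}\big)\ge\mu^{-t+o(t)} .$$
The numbers $T_k$ and $g_k$ are continuous in $m'$, and once one $g_i$ vanishes so do all later ones. Also $G=\sup_{k\ge1}g_k$ when $m\ge1$, since $g_1=m$. Letting $m'\uparrow m$ and optimizing over $k$ completes the proof of Theorem \ref{thm:rates}.

\subsection{Proof of Corollary \ref{cor:speeds}}

Lemma \ref{lem:tail} and the Borel--Cantelli lemma give $s_{\rm burst}\le s_{\rm cloud}\le1$. Note that $b_n\sim m^{-p}a(n)$. If $s_{\rm sust}>m^{-p}$ for some $m<m_c$, then by \eqref{checkpoints} the event $E_n$ occurs for all large $n$. By \eqref{En} with $L>1/\kappa$, this has probability zero. Hence $s_{\rm sust}\le m_c^{-p}$.

By Theorem \ref{thm:threshold}(ii), $s_{\rm sust}\ge m^{-p}$ with positive probability for each $m>m_c$. The embedded tree built from Lemma \ref{lem:step} on the generations $t_k=k!$ shows that $s_{\rm burst}\ge(1-\eps)^p$ with positive probability. Since $a(n+1)\sim a(n)$, the property that the tree is finite or that one of these two speeds is below a given number is inherited by the subtrees of the children of the root. Such a property has probability $0$ or $1$ given that $\T$ is infinite \cite[Proposition 5.6]{LP}. The corollary follows.

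\subsection{Proof of Theorem \ref{thm:levy}}

Section \ref{sec:upper} uses only first moments at integer times. It applies unchanged, the constant $S_0$ being absorbed in \eqref{add}.

For the lower bounds, call a particle safe at an integer time if, in each preceding unit interval, its path stayed at most $K$ below its value at the start of that interval. The safe particles form a Galton--Watson process whose mean tends to $\mu$ as $K\to\infty$. Increasing events of independent variables are positively correlated (Harris's inequality). Applying this to dyadic increments and using right continuity gives
$$\P(X\ge x,\ A)\ge\Fbar(x)\,\P(A),$$
both when $A$ is the event that the path is safe on $[0,1]$, and when $A$ is the event that it is safe and not killed on $[0,1]$. For large $K$ the latter event has positive probability, since $S_0>a(0+)$ and arbitrarily large jumps can occur arbitrarily early. So Lemma \ref{lem:step} and the estimates for the first displacement remain valid. In both constructions the position was compared with the barrier at the end of each time interval, so the lines are now alive at all real times. \qed

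\section{Regularly varying case: $m<4$}

We now prove Theorem \ref{thm:exact}, treating both models together. In discrete time a \emph{jump} means a displacement, and integrals over time are sums over positive integer times. Put $\iota=1$ in discrete time and $\iota=0$ in continuous time, so that the supremum of the barrier before time $u$ is $a((u-\iota)/m)$. We work inside the process without killing. A line is \emph{alive before $u$} if it is not below the barrier at any earlier time. Thus $\zeta\ge t$ if and only if some line is alive before $t$. A jump of size $a(y)$ has cost $y$. By (R),
\begin{equation}\label{shift}
a(y+z)/a(y)\to\mu^{z/\alpha}\quad\text{as }y\to\infty,\text{ locally uniformly in }z .
\end{equation}

All first moments come from the many-to-one and Mecke formulas, in the following form. The tuples of jumps that lie on one line, at times $u_1<\dots<u_k$ and with sizes $x_1,\dots,x_k$, have mean measure $\mu^{u_k}\prod_i du_i\,\Pi(dx_i)$. Given such a tuple, the other increments on the line and the family descending from the last jump keep their original laws.

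The next two lemmas are proved in Section 4.

\begin{lemma}\label{lem:path}
Assume \textnormal{(R)}, and let $S^{(z)}$ be the path $S$ with its jumps of size at least $z$ deleted.
\begin{enumerate}
\item There is $\eta>0$ such that $\P(\sup_{u\le z^\eta}S^{(z)}_u\ge Rz)\le2z^{-\eta R}$ for all large $z$ and all $R>0$.
\item Fix $\delta>0$. As $t\to\infty$, we have $\P(\sup_{u\le t}|S_u|>a(\delta t))\to0$, and $\P(\sup_{u\le t}S_u\ge a(y))=O(t\mu^{-y})$ uniformly in $y\ge\delta t$.
\item $0<\E[\tau]<\infty$, and $\P(\tau\ge t)\sim c\,\E[\tau]\,\mu^{-(t-\iota)/m}$.
\end{enumerate}
\end{lemma}

The numbers $U_l$ satisfy
\begin{equation}\label{U}
U_0=0,\quad U_1=1,\quad U_{l+1}=m(U_l-U_{l-1}),\qquad U_1,\dots,U_{j+1}>0\ge U_{j+2},
\end{equation}
and $U_{j+2}=0$ exactly when $m$ is resonant. In particular $U_1<\dots<U_j$. Also $1-r_j\le1/m$, with equality exactly when $m$ is resonant. Given $t$ and $s$, define ideal times and costs by
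$$\bar t_l(s):=\frac{U_{j-l}\,t+m^{j-l}U_l\,s}{U_j}\quad(0\le l\le j),\qquad \bar y_l(s):=\frac{\bar t_{l-1}(s)}m\quad(1\le l\le j+1).$$
Then $\bar t_0=t$ and $\bar t_j=s$, and \eqref{U} gives
\begin{equation}\label{ideal}
\bar t_l-\bar t_{l+1}=\bar y_l\quad(1\le l<j),\qquad \bar y_j=t/V+r_js .
\end{equation}
If $m$ is resonant, then $U_j=m^{j/2}$, and so
\begin{equation}\label{t1res}
t-\bar t_1(s)=(t-Vs/m)/m .
\end{equation}

\begin{lemma}\label{lem:dual}
Let $1\le i\le j$. For real numbers $t_0=t,t_1,\dots,t_i$, put $d_l:=(t_{l-1}+t_l+\dots+t_i)/m-t_l$ for $1\le l\le i$. Then
\begin{equation}\label{dual}
\max_ld_l\ge\frac{t-U_{i+2}\,t_i/m}{mU_i}.
\end{equation}
If $i=j$, then with $\nu:=-U_{j+2}/(mV)\ge0$ and some $c_1=c_1(m)>0$,
\begin{equation}\label{stable}
\max_ld_l\ge t/V+\nu t_j+c_1\max_l|t_l-\bar t_l(t_j)| .
\end{equation}
\end{lemma}

\subsection{Localization of the large jumps}

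For a large integer $K$, let
$$J=J_K:=\begin{cases}[0,K],& m\text{ not resonant},\\ [\,t/K,\ (m/V-1/K)t\,],& m\text{ resonant}.\end{cases}$$
A \emph{candidate} is a tuple of $j$ jumps on one line, with times $t_j<\dots<t_1$ and costs $y_j,\dots,y_1$, such that $s:=t_j\in J$, the line is alive before $s$, and
$$u_l:=t_l-\bar t_l(s)\in[-K,K],\qquad z_l:=y_l-\bar y_l(s)\in[-K,K],\qquad1\le l\le j.$$
We put $t_0=t$ and $u_0=0$. The \emph{record jumps} of a line alive before $t$ are those at the times $t_1,t_2,\dots$ of Theorem \ref{thm:exact}(iii), ties being resolved in favour of the earliest. Let $D_{t,K}$ be the event that some line is alive before $t$, but its record jumps $1,\dots,j$ do not exist or do not form a candidate.

\begin{lemma}\label{lem:local}
We have $\P(\zeta\ge t)=O(\chi(t))$, and $\lim_{K\to\infty}\limsup_{t\to\infty}\P(D_{t,K})/\chi(t)=0$.
\end{lemma}

\begin{proof}
Choose $\eps\in(0,1)$ such that $(1-\eps U_{i+2}/m)/(mU_i)>1/V$ for $1\le i<j$. Consider the event that, at some integer time $k\in[\eps t-1,t]$, a particle is at or above $b_k$ without having made a jump of size at least $b_k/R$. By Lemma \ref{lem:path}(i), its probability is at most $\sum_k2\mu^k(b_k/R)^{-\eta R}$. This is $o(\mu^{-t/V})$ if the constant $R$ is large, so we discard the event. Taking $k=\lceil t_{l-1}\rceil-1$ and using \eqref{shift}, we find a constant $K_0$ such that, on every line alive before $t$,
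\begin{equation}\label{recordcost}
t_{l-1}\ge\eps t\quad\Longrightarrow\quad\text{record jump $l$ exists, and }y_l\ge t_{l-1}/m-K_0 .
\end{equation}

On such a line, let $i$ be the first index less than $j$ with $t_i<\eps t$, and let $i=j$ if there is none. Call $(\lfloor t_1\rfloor,\dots,\lfloor t_i\rfloor)$ the \emph{cell} of the line. Fix a cell and $l\le i$. Count the tuples of jumps $i,i-1,\dots,l$ that lie on one line, occur in the prescribed unit intervals, have the costs required by \eqref{recordcost}, and whose line is alive before $t_i$. By Lemma \ref{lem:path}(iii), their expected number is at most
$$C\mu^{t_l}\,\mu^{-t_i/m}\prod_{k=l}^i\mu^{-t_{k-1}/m}=C\mu^{-d_l},$$
where $d_l$ may be evaluated at any point of the cell. As $l$ is arbitrary, the cell occurs with probability at most $C\mu^{-\max_ld_l}$.

There are polynomially many cells. By \eqref{dual} and the choice of $\eps$, those with $i<j$ contribute $o(\mu^{-t/V})$. By \eqref{stable}, the cells with $i=j$ and $\lfloor t_j\rfloor=s$ contribute at most $C\mu^{-t/V-\nu s}$ in total. Summing over $s\le t$ proves the first claim.

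For the second, fix a large $K'$. By \eqref{stable}, the cells with $\max_l|t_l-\bar t_l(t_j)|>K'$ contribute at most $C\mu^{-c_1K'/2}\chi(t)$. If $m$ is not resonant, the cells with $t_j\notin J_{K'}$ contribute at most $C\mu^{-\nu K'}\chi(t)$. If $m$ is resonant and $t_j\ge(m/V+1/K')t$, then $\bar t_1(t_j)-t_1$ is at least a positive multiple of $t$, by \eqref{t1res} and $t_1\le t$. These cells contribute $o(\chi(t))$, and the other cells with $t_j\notin J_{K'}$ contribute at most $C\chi(t)/K'$.

For fixed $K'$ there remain $O(\mu^{t/V}\chi(t))$ cells, and $d_1\ge t/V-O(1)$ on each. If $K\ge K'$ is large, \eqref{recordcost} gives $z_l\ge-K$ on them. Requiring $z_l>K$ for some $l$ multiplies the first moment bound $C\mu^{-d_1}$ by $O(\mu^{-K})$. Let $K\to\infty$ and then $K'\to\infty$.
\end{proof}

\subsection{Removing the other increments}

From now on $K$ is fixed, and constants may depend on it. By \eqref{ideal}, \eqref{t1res} and the relation between $1-r_j$ and $1/m$, there is $\delta>0$ such that, for large $t$ and all $s\in J$,
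\begin{equation}\label{gaps}
\min\Big\{\min_{1\le l\le j}(\bar y_l-\bar y_{l+1}),\ \ \bar y_1-(t-\bar t_1),\ \ \bar y_j-s,\ \ \frac tV-\frac sm\Big\}\ge2\delta t .
\end{equation}
By \eqref{ideal}, the expected number of candidates is at most
$$C\int_J\mu^{s-\bar y_j(s)}\,\P(\tau\ge s)\,ds=O(\chi(t)).$$
Call a candidate \emph{good} if $y_l\ge(t_{l-1}-\iota)/m$ for $1\le l\le j$, and the particle that jumps at $t_1$ has an infinite line of descent in the tree without killing.

\begin{lemma}\label{lem:good}
Apart from a set of candidates of expected size $o(\chi(t))$, a candidate is good if and only if it lies on a line that is alive before $t$.
\end{lemma}

\begin{proof}
Fix $\delta'>0$. By (R), the candidates with $|y_l-(t_{l-1}-\iota)/m|\le\delta'$ for some $l$ have expected number at most $(C\delta'+o(1))\chi(t)$. We discard them. When the particle that jumps at $t_1$ has an infinite line of descent, choose one by looking at the genealogy only, and extend the line of the candidate along it.

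Given a candidate, each of the following has probability $o(1)$, uniformly in its times and costs.
\begin{enumerate}[label=(\alph*)]
\item The position just before $s$ exceeds $a(s/m+\delta t)$. Given $\tau\ge s$, this has probability $O(t\mu^{-\delta t})$, by Lemma \ref{lem:path}(ii) and (iii).
\item On the extended line, the increments between $s$ and $t$ other than the $j$ jumps have a partial sum of modulus greater than $a(\delta t)$. This is Lemma \ref{lem:path}(ii).
\item Some line that descends from the jump at $t_1$ and lasts until $t-\iota$ gains more than $a(\bar y_1-\delta t)$ at some time before $t$. The probability is $O(\mu^{t-\bar t_1}\,t\,\mu^{-\bar y_1+\delta t})$, which is $o(1)$ by \eqref{gaps}.
\item The family descending from the jump at $t_1$ lasts until $t-\iota$ but is finite. Here we use $t-t_1\to\infty$.
\end{enumerate}
Discard these candidates too. For the others, \eqref{gaps} and \eqref{shift} show that the position on the extended line is $(1+o(1))a(y_l)$ throughout $[t_l,t_{l-1})$. On every line as in (c) it is at most $(1+o(1))a(y_1)$ throughout $[t_1,t)$. By \eqref{shift}, the ratio of $a(y_l)$ to $a((t_{l-1}-\iota)/m)$ is bounded away from $1$. So the stated equivalence holds for the remaining candidates. Let $\delta'\downarrow0$.
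\end{proof}

\subsection{Exact asymptotics}

It remains to compute the probability that a good candidate exists. The inequalities in the definition of a good candidate read $u_{l-1}\le mz_l+\iota$.

Fix $s\in J$. Consider a jump with coordinates $(u_l,z_l)=(u,z)$. Let $h_l(u,z)$ be the probability that it can be \emph{completed}: among its descendants in the tree without killing there are successive jumps $l-1,\dots,1$ with coordinates in $[-K,K]$, such that $u_{k-1}\le mz_k+\iota$ for $k\le l$, and jump $1$ has an infinite line of descent. Then
$$h_1(u,z)=\gamma_1\mathbf 1\{mz+\iota\ge0\}.$$
Here and below we use the Kesten--Stigum theorem \cite{AN}: under (R), the family $\mu^{-u}Z_u$ is uniformly integrable, and $W>0$ almost surely on nonextinction. Put
$$I_l(u):=\log\mu\int_{-K}^K\mu^{-z}h_l(u,z)\,dz .$$
The function $h_l$ is bounded and monotone in $z$. So (R) shows that, for a single particle at time $\bar t_l+u$, jumps with $|z_l|\le K$ that can be completed have intensity $\mu^{-\bar y_l}(cI_l(u)+o(1))$. All error terms in this subsection are uniform in $s\in J$ and $u,z\in[-K,K]$.

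\begin{lemma}\label{lem:poisson}
For $1\le l<j$,
\begin{equation}\label{recursion}
h_{l+1}(u,z)=1-\E\exp\Big\{-cW\int_{-K}^K\mathbf 1\{u'\le mz+\iota\}\,\mu^{u'-u}I_l(u')\,du'\Big\}+o(1),
\end{equation}
where in discrete time the integral is a sum over $u'\in\mathbb Z-\bar t_l$. Moreover,
\begin{equation}\label{first}
\P(\text{a good candidate exists})=c\,\mu^{-t/V}\int_J\mu^{(1-r_j)s}\,\P(\tau\ge s)\,I_j(0)\,ds+o(\chi(t)).
\end{equation}
\end{lemma}

\begin{proof}
Put $t':=\lfloor\bar t_l\rfloor-K-1$, and consider one particle at time $t'$. Let $Q$ be the number of jumps of its descendants with $|u_l|,|z_l|\le K$. Given the genealogy, $Q$ is Poisson or a sum of independent indicators. Its conditional mean is at most $\Lambda:=C\mu^{-\bar y_l}H$, where $H$ is the total length of the family tree during $2K+2$ units of time. The law of $H$ is fixed and has finite mean. Hence
$$\E[Q;Q\ge2]\le\E[\Lambda\min(1,\Lambda)]=o(\mu^{-\bar y_l}).$$
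Consequently, the probability that the particle produces a jump with $u_l\le mz+\iota$ that can be completed equals the expected number of such jumps, up to $o(\mu^{-\bar y_l})$. It is therefore
$$\mu^{\bar t_l-t'-\bar y_l}\Big(c\int_{-K}^K\mathbf 1\{u'\le mz+\iota\}\,\mu^{u'}I_l(u')\,du'+o(1)\Big).$$
The descendants at time $t'$ of a jump at time $\bar t_{l+1}+u$ act independently. Their number, divided by $\mu^{t'-\bar t_{l+1}-u}$, converges in law to $W$. Since $\bar t_l-\bar t_{l+1}=\bar y_l$, this proves \eqref{recursion}.

For \eqref{first}, let $Q^*$ count all jumps in the tree at times $s\in J$ with cost at least $\bar y_j(s)-K$. Let $Q'$ count those made by a line alive before $s$. Then $\E[Q']=O(\chi(t))$, and we claim that
\begin{equation}\label{unique}
\E[Q';Q^*\ge2]=o(\chi(t)).
\end{equation}
Condition on the genealogy and on a jump counted by $Q'$ at time $s$. Another jump counted by $Q^*$ lies on its ancestral line with probability at most $Ct\mu^{-t/V}/\P(\tau\ge s)$, which is $o(1)$ by \eqref{gaps}. The jumps elsewhere are independent of the conditioning. With $W^*:=\sup_u\mu^{-u}Z_u<\infty$, the expected number of them counted by $Q^*$ is at most
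$$CW^*\int_J\mu^{s'-\bar y_j(s')}\,ds'\le CW^*t\mu^{-2\delta t}.$$
In $\E[Q']$ the genealogy is weighted by $\mu^{-s}Z_s$, and uniform integrability gives
$$\sup_s\E\big[\mu^{-s}Z_s\min(1,CW^*t\mu^{-2\delta t})\big]\to0 .$$
This proves \eqref{unique}. So, up to $o(\chi(t))$, the probability in \eqref{first} is the expected number of jumps counted by $Q'$ that have $z_j\le K$ and can be completed. As $\bar y_j=t/V+r_js$, this is the stated integral.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:exact}]
(i) The upper bound is in Lemma \ref{lem:local}. Induction in \eqref{recursion} shows that $h_l(u,z)$ is bounded away from zero for $z\ge0$ and large $t$, and hence so is $I_l(u)$. By Lemma \ref{lem:path}(iii), the right side of \eqref{first} is then at least a positive multiple of $\chi(t)$. Lemma \ref{lem:good} gives the lower bound.

(ii) Now $\mu=e$ and $\iota=0$. By induction, as $t\to\infty$ the functions $h_l$ converge uniformly to the solution of \eqref{recursion} without its error term. These limits do not depend on $s$, and they increase with $K$. By monotone convergence, their limits as $K\to\infty$ solve the same recursion with $K=\infty$. We claim that for this solution
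$$I_l(u)=\gamma_le^{-r_lu}.$$
This is clear for $l=1$. Assume it for some $l<j$. Since $m(1-r_l)=1/r_{l+1}$ by \eqref{U},
$$h_{l+1}(u,z)=1-\E\exp\big\{-c\,m\,r_{l+1}\gamma_lW\,e^{-u}e^{z/r_{l+1}}\big\}.$$
For $0<r<1$ and $A\ge0$ we have $\int_{\mathbb R}e^{-z}(1-\exp\{-Ae^{z/r}\})\,dz=\Gamma(1-r)A^r$. With \eqref{gamma}, this proves the claim for $l+1$.

Divide \eqref{first} by $\chi(t)$, and let $t\to\infty$ and then $K\to\infty$. The factor $I_j(0)$ tends to $\gamma_j$. If $m$ is not resonant, the limit is the first expression for $C_*$, which is finite because $1-r_j<1/m$. If $m$ is resonant, then $e^{(1-r_j)s}\P(\tau\ge s)\to c\E[\tau]$ and $J$ has length $(m/V-2/K)t$, so the limit is the second expression. Lemmas \ref{lem:local} and \ref{lem:good} finish the proof.

(iii) By Lemma \ref{lem:local} and \eqref{unique}, with conditional probability tending to one, all lines alive before $t$ share their record jump number $j$. The proofs of Lemma \ref{lem:good} and \eqref{first} remain valid when $s$ is restricted to a subinterval of $J$. This gives the limit laws of $\sigma$.
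\end{proof}

\section{Proof of Technical Lemmas}

\subsection{Proof of Lemma \ref{lem:tail}}

Fix $\eps\in(0,1)$, and put $x:=a(yn)$ and $\lambda:=(1-\eps)yn\log\mu/x$, so that $\lambda\to0$. Let $Y:=\inf\{s>0:a(s)>X\}$. Since $\P(Y>s)\le\Fbar(a(s))$, (A2) gives $\E[\mu^{(1-\eps^2)Y}]<\infty$. On $\{X<x\}$ we have $X^+\le a(s)$ for $s:=\min(Y+s_0,yn)$, with $s_0>0$ as in \eqref{potter}. For large $n$ it follows that
$$e^{\lambda X^+}\mathbf 1\{X<x\}\le\mu^{(1-\eps^2)(Y+s_0)}.$$
By dominated convergence, $\E[e^{\lambda X^+};X<x]\to1$. The probability in the lemma is thus at most
$$n\Fbar(x)+e^{-\lambda x}\,\E[e^{\lambda X^+};X<x]^n\le\mu^{-(1-\eps)yn+o(n)}.$$
Let $\eps\downarrow0$. \qed

\subsection{Proof of Lemma \ref{lem:greedy}}

By scaling, take $\kappa=1$. Let $\mathcal D$ be the convex cone $\{(T,N):N\ge0,\ T\le mN\}$. A \emph{move} is a transition
$$(T,N)\mapsto\big(T+y,\ \|(N,y)\|_p\big),\qquad0\le y\le mN-T .$$
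Moves preserve $\mathcal D$. The hypothesis says that $(\Sigma_k-1,N_k)$ is reached from $(-1,0)$ in $k$ moves. The move with $y=0$ is the identity, and the largest move is
$$\Theta(T,N):=\big(mN,\ \|(N,mN-T)\|_p\big).$$

Let $\phi$ be a convex function on $\mathcal D$ that is nondecreasing in $N$. Let $\phi_k(T,N)$ be the largest value of $\phi$ after $k$ moves from $(T,N)$. Each $\phi_k$ is nondecreasing in $N$, because a sequence of move sizes stays admissible when $N$ is increased. We show by induction that $\phi_k$ is convex and that
\begin{equation}\label{bellman}
\phi_{k+1}=\max(\phi_k,\phi_k\circ\Theta).
\end{equation}
Suppose that $\phi_k$ is convex. Since it is nondecreasing in its second argument, substituting an affine first argument and a convex second argument gives a convex function. In particular $y\mapsto\phi_k(T+y,\|(N,y)\|_p)$ is convex, so its maximum over $[0,mN-T]$ is attained at an endpoint. This is \eqref{bellman}. For the same reason $\phi_k\circ\Theta$ is convex, and hence so is $\phi_{k+1}$.

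Therefore $\phi_k=\max_{i\le k}\phi\circ\Theta^i$. By \eqref{greedy}, $\Theta^{i+1}(-1,0)=(T_i,T_{i+1}/m)$ for $i\ge0$. Taking $\phi=mN$ and $\phi=mN-T$ gives the two bounds. \qed

\subsection{Proof of Lemma \ref{lem:V}}

For $p<\infty$,
$$(\log f)'(q)=\frac{1-q^p(2-q)}{q(q-1)(q^p-1)} .$$
The function $q^p(2-q)$ equals $1$ at $q=1$, increases up to $2p/(p+1)$, and then decreases, vanishing at $2$. So $q_*$ is well defined and is the unique minimizer of $f$, and $\omega>0$. Using $q_*^p-1=q_*^p(q_*-1)$, we find
$$f(q_*)=m_c,\qquad f''(q_*)=\frac{m_c\,\omega}{q_*^2(q_*-1)^2}.$$
These formulas also hold for $p=\infty$. Since $f(q)>q$, we have $m_c>1$.

Put $q_0:=\infty$ and $q_k:=T_{k+1}/T_k$ for $k\ge1$. From $T_{k+2}=\|(T_{k+1},mg_{k+1})\|_p$ we get
$$q_{k+1}=\Psi_m(q_k),\qquad\Psi_m(q):=\big\|\big(1,\,m(1-1/q)\big)\big\|_p,\qquad V=m\prod_{k\ge1}q_k .$$
The map $\Psi_m$ is continuous, and nondecreasing in $q$ and $m$. For $q>1$, we have $\Psi_m(q)<q$ if and only if $m<f(q)$, and $\Psi_{f(q)}(q)=q$. Hence $q_k\downarrow1$ when $m<m_c$. Since $p>1$, we have $\Psi_m(q)-1\le(q-1)/2$ near $q=1$, uniformly in $m\le m_c$. So $V<\infty$, and $G\le\max(1,V)<\infty$. If $p=\infty$, then \eqref{U} gives $q_k=U_{k+1}/U_k$ for $1\le k<j$ and $q_k=1$ for $k\ge j$, so that $V=mU_j$.

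Now let $\eps:=m_c-m\downarrow0$. Near $(q_*,m_c)$ the map $\Psi$ is smooth, and at that point $\partial_m\Psi=A:=q_*(q_*-1)/m_c$. Hence, as $(q,m)\to(q_*,m_c)$,
$$q-\Psi_m(q)=\Psi_{f(q)}(q)-\Psi_m(q)\sim A\,(f(q)-m)\sim w(q):=A\Big(\eps+\tfrac12f''(q_*)(q-q_*)^2\Big).$$
Fix a small $\delta>0$, and write $o_\delta(1)$ for a term that vanishes when $\eps\downarrow0$ and then $\delta\downarrow0$. The $q_k$ outside $[q_*-\delta,q_*+\delta]$ make a bounded contribution to $\log V$. Indeed, $q_1\le1+m_c$, the decrement $q-\Psi_m(q)$ is bounded below on compact subsets of $(1,\infty)\setminus\{q_*\}$, and the approach to $1$ is geometric.

By monotonicity, the orbit enters this interval at or above $\Psi_m(q_*+\delta)\ge q_*+\delta/2$. Within distance $2\delta$ of $q_*$ we have $|w'|=O(\delta)$, so $w$ changes by a factor $1+O(\delta)$ during one step. Each step therefore covers an amount $1+o_\delta(1)$ of the integral $\int dq/w(q)$. The number of steps in the interval is thus
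$$(1+o_\delta(1))\int_{\mathbb R}\frac{dq}{w(q)}=(1+o_\delta(1))\,\pi\sqrt{\frac{2m_c}{\omega\eps}} .$$
Each contributes $\log q_*+O(\delta)$ to $\log V$, which gives the asymptotics of $\log V$. Finally, if $k$ is the last index with $q_k$ in the interval, then $V/T_k$ is bounded and $G\ge g_{k+1}=(q_k-1)T_k$. Hence $\log G\sim\log V$. \qed

\subsection{Proof of Lemma \ref{lem:path}}

(i) Put $\eta:=\min(\alpha,1)/4$ and $\lambda:=\eta z^{-1}\log z$. Then
$$\log\E\big[e^{\lambda(S^{(z)}_1-S_0)}\big]\le C\lambda+\lambda e^{\lambda z}\int_{[1,z)}x\,\Pi(dx)\le C\lambda z^{\eta}z^{1-3\eta}=o(z^{-\eta}).$$
So $\E[e^{\lambda S^{(z)}_u}]\le2$ for $u\le z^\eta$ and large $z$. Doob's inequality for the exponential martingale gives the claim.

(ii) By \eqref{shift}, $\log a(t)$ grows linearly. By (R), with probability tending to one, there is no jump of modulus at least $a(\delta t/2)$ up to time $t$. With such jumps deleted, the supremum of $|S|$ has mean $O(t\,a(\delta t/2))=o(a(\delta t))$. This proves the first statement. For the second, put $x=a(y)$ and fix $R>\alpha/\eta$. By (i), the probability is at most $t\Pibar(x/R)+2(x/R)^{-\eta R}=O(t\Pibar(x))$.

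(iii) Put $x:=b_t$ and $z:=x^{3/4}$, and fix $\delta\in(0,1)$. The probability of two jumps of size at least $z$ up to time $t$ is $o(\Pibar(x))$. By (i), so is the probability that $S^{(z)}_t\ge\delta x$. Outside these events, $\tau>t$ requires a jump of size at least $(1-\delta)x$ at some time $s\le t$ with $\tau\ge s$. Hence
$$\P(\tau>t)\le\Pibar((1-\delta)x)\int_0^t\P(\tau\ge s)\,ds+o(\Pibar(x)).$$
Bounding the integral by $t$ shows that $\E[\tau]<\infty$. The same inequality then gives $\limsup\P(\tau>t)/\Pibar(x)\le\E[\tau]$.

Conversely, fix $K$. By (ii), a jump of size at least $(1+\delta)x$ at a time $s\le K$ with $\tau\ge s$ leads to $\tau>t$ with probability tending to one. Two such jumps have probability $O(\Pibar(x)^2)$. Hence
$$\P(\tau>t)\ge(1+o(1))\,\Pibar((1+\delta)x)\int_0^K\P(\tau\ge s)\,ds .$$
Thus $\P(\tau>t)\sim c\,\E[\tau]\mu^{-t/m}$, where $\E[\tau]>0$ because $\tau>0$ almost surely. This is equivalent to the claim. \qed

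\subsection{Proof of Lemma \ref{lem:dual}}

By \eqref{U}, $\sum_{l=1}^kU_{l+1}=mU_k$ for every $k$. In $\sum_{l=1}^iU_{l+1}d_l$, the coefficient of $t_0$ is therefore $U_1=1$. That of $t_k$ for $0<k<i$ is $U_{k+1}-U_{k+1}=0$, and that of $t_i$ is $U_i-U_{i+1}=-U_{i+2}/m$. So the right side of \eqref{dual} is the average of the $d_l$ with the positive weights $U_{l+1}/(mU_i)$. This proves \eqref{dual}.

For $i=j$ this average is $t/V+\nu t_j$. The maximum of the $d_l$ exceeds it by at least a constant times $\max_{l<j}|d_l-d_{l+1}|$. Put $u_l:=t_l-\bar t_l(t_j)$, so that $u_0=u_j=0$. By \eqref{ideal},
$$d_l-d_{l+1}=u_{l-1}/m-u_l+u_{l+1},\qquad1\le l<j .$$
If all these differences vanish, then $u_l=U_{j-l}u_{j-1}$ for every $l$, and $u_0=0$ forces $u=0$. The linear map from $(u_l)$ to the differences is thus injective, and \eqref{stable} follows. \qed

\section{Discussion}

We have not treated $m=m_c$. The examples of \cite{Sam} show that (A1) and (A2) cannot decide this case. For $p<\infty$ the optimal strategy \eqref{greedy} makes infinitely many jumps, which accumulate at time $V$. Exact asymptotics for stretched exponential tails would therefore need an analysis of the last stage, where these jumps become comparable with the ordinary fluctuations of the walk. It would also be natural to extend the results of \cite{SR} on the surviving population to $p<\infty$. We expect the two roots of $f(q)=m$ to play the role that the roots of $q^2-mq+m=0$ play there.

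\end{document}
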